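\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\fhi}{\varphi}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\dn}{\partial_{\bn}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\begin{document}

\title{A short existence proof for the Cahn-Hilliard-Darcy system
with mass source and strongly separating potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 We give a short and complete proof of Schimperna's theorem on global weak
 solutions to a Cahn-Hilliard-Darcy system with mass source and potential
 $-\ln(1-\fhi^2)$, in two and three dimensions. We discretize only the chemical
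 potential and recover the order parameter $\fhi$ from the singular elliptic
 equation. The approximate problem is then an ODE along which $|\fhi|<1$, and a
 single passage to the limit suffices. The mean of the chemical potential is
 estimated with the test function $1-\fhi^2$, without any information on the mean
 of $\fhi$. The source is only required to be continuous in $\fhi$.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:}~~35D30, 35K61, 35Q35, 76D27.

\section{Introduction}

Let $\Omega$ be a smooth bounded domain of $\RR^2$ or $\RR^3$, with boundary $\Gamma$,
and let $T>0$. This note is concerned with the equations
\begin{align}
 \label{phase} & \fhi_t+\vu\cdot\nabla\fhi=\Delta\mu+(1-\fhi)S,\\
 \label{mu}    & \mu=-\Delta\fhi+f(\fhi)-\lambda\fhi,\\
 \label{div}   & \dive\vu=S,\\
 \label{darcy} & \vu=-\nabla p+\mu\nabla\fhi,\\
 \label{S}     & S=-(1+\fhi)\gamma(x,t,\fhi)
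\end{align}
in $Q:=\Omega\times(0,T)$, under the conditions
\begin{equation}\label{bc}
 \dn\mu=\dn\fhi=p=0\quad\text{on }\Gamma\times(0,T),\qquad \fhi(0)=\fhi_0.
\end{equation}
They couple the Cahn-Hilliard equation for an order parameter $\fhi$ and a chemical
potential $\mu$ with Darcy's law for a velocity $\vu$ and a pressure $p$. In models of
tumor growth, the states $\fhi=\pm1$ are the two kinds of tissue, and the bounded function
$\gamma$ accounts for the proliferation and death of cells. The constant $\lambda$ is
nonnegative, and $f$ is the derivative of a convex potential $F$ whose singularity confines
$\fhi$ to $(-1,1)$.

The energy dissipation controls $\nabla\mu$, but not the spatial mean $\mu_\Omega$.
The usual estimate of $\mu_\Omega$ for singular potentials \cite{KNP,MZ} requires
$\fhi_\Omega$ to stay in a compact subset of $(-1,1)$. Here the mass is not conserved:
formally,
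\[
 \ddt\io\fhi=\io S-\int_\Gamma\fhi\,\vu\cdot\bn ,
\]
and the last term involves the trace of a velocity of low regularity. In
\cite{FLRS,GLRS} this term is cancelled by imposing $\dn\mu=\fhi\,\vu\cdot\bn$, a condition
used for smooth potentials in \cite{GL}. Ebenbeck and Lam \cite{EL} treat the conditions
\eqref{bc} for the logarithmic and obstacle potentials, as a limit of Brinkman flows. Their
sources push $\fhi$ strictly inwards at $\pm1$, whereas $(1-\fhi)S$ vanishes there.

Schimperna \cite[Theorem~2.1]{Sch} proved that \eqref{phase}-\eqref{bc} has a global weak
solution for the \emph{strongly separating} potential $F(r)=-\ln(1-r^2)$. His proof has two
levels of approximation. First, $f$ is replaced by a Lipschitz function and the source is
truncated. The resulting system is solved by a Galerkin method, whose details are omitted.
Since the approximate order parameter may leave $(-1,1)$, the energy estimate requires a
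splitting of $\Omega$ into three regions and a comparison of terms which are singular in the
regularization parameter. One then bounds $\fhi_\Omega$ away from $\pm1$, applies an
inequality of \cite{MZ}, and identifies the limit of the singular term by graph convergence
of maximal monotone operators.

We prove the same theorem without these steps, by means of two observations.
\begin{enumerate}
 \item[{\bf (A)}] \emph{It is enough to discretize $\mu$.} If $\nu$ is bounded, the solution
 of $-\Delta\fhi+f(\fhi)=\nu$ stays away from $\pm1$ by the maximum principle. Letting $\nu$
 range over a finite-dimensional space, we obtain an ODE which contains the original $f$ and
 the original source. As the elliptic equation holds pointwise, it can be tested by nonlinear
 functions of $\fhi$. This is not possible in the usual Galerkin scheme.
 \item[{\bf (B)}] \emph{The weight $\rho=1-\fhi^2$ controls $\mu_\Omega$.} Since
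 $\rho f(\fhi)=2\fhi$, the energy bounds $\io\rho\mu$. Since $\rho=e^{-F(\fhi)}$, it also
 bounds $\io\rho$ from below. Poincar\'e's inequality then gives the full $H^1$-norm of $\mu$.
\end{enumerate}

Several ingredients are borrowed. The idea of regarding $-\Delta+f$ as one monotone operator
is used in \cite{AW}. Our scheme adapts two devices from the theory of doubly nonlinear
equations: a Galerkin ansatz which leaves a nonlinear function of the unknown under the time
derivative \cite{AL}, and the addition to that function of a small multiple of the unknown
\cite{DS}. The latter produces a small term in $\mu_t$, as in the familiar phase-field
relaxation of the Cahn-Hilliard equation. Lemma~\ref{lem:power} is a condensed form of the
formal estimate in \cite[Sec.~3]{Sch}, and the $H^2$- and $W^{2,6}$-bounds are obtained as in
\cite{GGW}. All of this is proved below. A different way of avoiding the regularization of
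$f$, for the two-dimensional Cahn-Hilliard equation without flow or source, is given in
\cite{Li}.

Section~\ref{sec:main} contains the statement and the textbook results that we use. In
Section~\ref{sec:energy} we prove two estimates at a fixed time. In Section~\ref{sec:appro}
we construct the approximate solutions, apply these estimates to them, and take the limit.

\section{Assumptions and main result}\label{sec:main}

We write $H=L^2(\Omega)$, for scalar and vector fields alike, with scalar product
$(\cdot,\cdot)$ and norm $\|\cdot\|$. Further, $V=H^1(\Omega)$, with
$\|v\|_V^2=\|v\|^2+\|\nabla v\|^2$, and $V_0=H^1_0(\Omega)$. As usual $V\subset H\subset V'$,
and $A:V\to V'$ is defined by $\langle Av,\eta\rangle=(\nabla v,\nabla\eta)$. The sum
$V'+L^1(\Omega)$ is taken in the dual of $H^2(\Omega)$.

For $|r|<1$ let
\begin{equation}\label{pot}
 F(r)=-\ln(1-r^2),\qquad f(r)=F'(r)=\frac{2r}{1-r^2},
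\end{equation}
and let $F(r)=+\infty$ for $|r|\ge1$. From $f'(r)=2(1+r^2)/(1-r^2)^2$ we see that
\begin{equation}\label{fprop}
 f'\ge2,\qquad f^2\le f',\qquad (1-r^2)|f(r)|\le2 .
\end{equation}
The convex part of the energy is
\[
 J(v):=\frac12\|\nabla v\|^2+\io F(v).
\]
We assume that $\gamma:Q\times[-1,1]\to\RR$ is measurable in $(x,t)$ and that, for some $M>0$,
\begin{gather}
 \label{hpgamma}
 \gamma(x,t,\cdot)\in C^0([-1,1]),\quad |\gamma(x,t,\cdot)|\le M
 \quad\text{for a.e.\ }(x,t)\in Q,\\
 \label{hpinit}
 \fhi_0\in V,\qquad F(\fhi_0)\in L^1(\Omega).
\end{gather}

\begin{theorem}\label{thm}
 Let $\lambda\ge0$ and assume \eqref{pot}, \eqref{hpgamma} and \eqref{hpinit}. Then there
 are functions
 \begin{align*}
  &\fhi\in H^1(0,T;V'+L^1(\Omega))\cap L^\infty(0,T;V)\cap L^4(0,T;H^2(\Omega))
     \cap L^2(0,T;W^{2,6}(\Omega)),\\
  &\mu\in L^2(0,T;V),\qquad \vu\in L^2(0,T;H),\qquad p\in L^2(0,T;W^{1,3/2}_0(\Omega)),
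 \end{align*}
 with $|\fhi|<1$ a.e.\ and $f(\fhi)\in L^2(0,T;L^6(\Omega))$, which solve
 \eqref{phase}-\eqref{bc} in the following sense. Relations \eqref{mu}, \eqref{darcy} and
 \eqref{S} hold a.e.\ in $Q$, $\dn\fhi=0$ a.e.\ on $\Gamma\times(0,T)$, $\fhi(0)=\fhi_0$, and
 \begin{align}
  \label{wphase}
  &\fhi_t+A\mu=(1-\fhi)S-\vu\cdot\nabla\fhi\quad\text{in }L^2(0,T;V'+L^1(\Omega)),\\
  \label{wdiv}
  &(\vu,\nabla\eta)=-(S,\eta)\quad\text{for all }\eta\in V_0,\text{ a.e.\ in }(0,T).
 \end{align}
\end{theorem}

This is the full conclusion of \cite[Theorem~2.1]{Sch}. The hypotheses are slightly weaker,
since there $\gamma$ is also assumed to be Lipschitz in its last argument.

Besides the Sobolev, Poincar\'e, Jensen and Gr\"onwall inequalities, we use three classical
results.

\smallskip\noindent
\emph{Linear elliptic regularity} \cite[Sec.~2.4]{Gr}. Let $q\in\{2,6\}$ and
$g\in L^q(\Omega)$. If $v\in V$ and $Av=g$, then $v\in W^{2,q}(\Omega)$, $\dn v=0$ and
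$\|v\|_{W^{2,q}}\le c(\|g\|_{L^q}+\|v\|_V)$. If $v\in V_0$ and $-\Delta v=g$, then
$\|v\|_{W^{2,q}}\le c\|g\|_{L^q}$. Recall that $W^{2,6}(\Omega)\subset C^1(\overline\Omega)$.

\smallskip\noindent
\emph{Carath\'eodory's theorem} \cite[Ch.~2, Sec.~1]{CL}. Let $G:(0,T)\times\RR^n\to\RR^n$ be
measurable in $t$, continuous in $z$, and bounded on bounded sets. Then the equation
$z'=G(t,z)$, with $z(0)$ given, has a locally Lipschitz solution on a maximal interval. If
this solution is bounded, the interval is $[0,T]$.

\smallskip\noindent
\emph{The Aubin-Lions lemma} \cite[Cor.~4]{Si}. The space
$L^2(0,T;V)\cap W^{1,4/3}(0,T;V')$ is compactly embedded in $L^2(0,T;H)$.

\smallskip
The letter $c$ denotes constants depending at most on $\Omega$, $T$, $\lambda$, $M$ and
$J(\fhi_0)$.

\section{Estimates at a fixed time}\label{sec:energy}

For a smooth solution, testing \eqref{phase} by $\mu$ would give
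\begin{equation}\label{formal}
 \ddt\Big(J(\fhi)-\frac\lambda2\|\fhi\|^2\Big)+\|\nabla\mu\|^2
 =\big((1-\fhi)S-\vu\cdot\nabla\fhi,\mu\big).
\end{equation}
The right hand side can be estimated from the equations which contain no time derivative.
We do this in a form which applies directly to the approximate solutions. Set
\[
 \calD:=\big\{v\in W^{2,6}(\Omega):\ \dn v=0\text{ on }\Gamma,\ \
 \textstyle\max_{\overline\Omega}|v|<1\big\}.
\]
Throughout this section, $\fhi\in\calD$, $\mu,\psi\in V$ and $S\in L^\infty(\Omega)$ satisfy
\begin{equation}\label{static}
 \mu=-\Delta\fhi+f(\fhi)-\lambda\psi,\qquad \|\psi\|_V\le\|\fhi\|_V,\qquad |S|\le M(1+\fhi).
\end{equation}
Later, $\psi$ will be a projection of $\fhi$. Note that
$\|\fhi\|_V^2\le|\Omega|+\|\nabla\fhi\|^2$. By the Riesz theorem in $V_0$, there is exactly
one pair $(p,\vu)\in V_0\times H$ such that
\begin{equation}\label{sdarcy}
 \vu=-\nabla p+\mu\nabla\fhi,\qquad (\vu,\nabla\eta)=-(S,\eta)\quad\text{for all }\eta\in V_0,
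\end{equation}
and it is a bounded linear function of $(S,\mu\nabla\fhi)\in H\times H$.

Testing the equation in \eqref{static} by $-\Delta\fhi$, we find
\begin{equation}\label{lap}
 \|\Delta\fhi\|^2+\io f'(\fhi)|\nabla\fhi|^2=(\nabla\mu+\lambda\nabla\psi,\nabla\fhi)
 \le\|\nabla\mu\|\,\|\nabla\fhi\|+\lambda\|\fhi\|_V^2 .
\end{equation}

\begin{lemma}\label{lem:power}
 Under \eqref{static}-\eqref{sdarcy},
 \[
  \big((1-\fhi)S-\vu\cdot\nabla\fhi,\mu\big)
  \le-\|\vu\|^2+\frac12\|\nabla\mu\|^2+c\big(1+\|\nabla\fhi\|^2\big).
 \]
\end{lemma}

\begin{proof}
Let $\zeta\in V_0$ solve $-\Delta\zeta=S$. As $|S|\le2M$, elliptic regularity gives
$|\nabla\zeta|\le c$. By \eqref{sdarcy}, the field $\vu+\nabla\zeta$ is orthogonal to
$\nabla V_0$, and $\mu\nabla\fhi=\vu-\nabla\zeta+\nabla(p+\zeta)$. Hence
$(\mu\nabla\fhi,\vu+\nabla\zeta)=\|\vu\|^2-\|\nabla\zeta\|^2$, so that
\begin{equation}\label{power}
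 \big((1-\fhi)S-\vu\cdot\nabla\fhi,\mu\big)=-\|\vu\|^2+\|\nabla\zeta\|^2+(h,\mu),
\end{equation}
where $h:=(1-\fhi)S+\nabla\zeta\cdot\nabla\fhi$. Now $|h|\le c(1-\fhi^2+|\nabla\fhi|)$, and
thus $|hf(\fhi)|\le c(1+f'(\fhi)|\nabla\fhi|^2)$ by \eqref{fprop}. Inserting the expression
\eqref{static} of $\mu$, we get the pointwise bound
\[
 |h\mu|\le c\big(1+|\nabla\fhi|^2+\psi^2+|\Delta\fhi|^2+f'(\fhi)|\nabla\fhi|^2\big).
\]
We integrate it and use \eqref{lap} and Young's inequality:
\[
 (h,\mu)\le c\big(1+\|\nabla\fhi\|^2+\|\nabla\mu\|\,\|\nabla\fhi\|\big)
 \le\frac12\|\nabla\mu\|^2+c\big(1+\|\nabla\fhi\|^2\big).
\]
Together with \eqref{power}, this proves the claim.
\end{proof}

The next lemma contains observation {\bf (B)}. The constants $c_K$ may also depend on $K$.

\begin{lemma}\label{lem:mean}
 If \eqref{static} holds and $J(\fhi)\le K$, then
 \[
  \|\mu\|_V+\|f(\fhi)\|_{L^6}+\|\fhi\|_{W^{2,6}}+\|\fhi\|_{H^2}^2
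  \le c_K\big(1+\|\nabla\mu\|\big).
 \]
\end{lemma}

\begin{proof}
Let $\rho:=1-\fhi^2=e^{-F(\fhi)}\in(0,1]$. By Jensen's inequality,
\begin{equation}\label{jensen}
 \io\rho\ge|\Omega|\,e^{-K/|\Omega|}.
\end{equation}
Testing the equation in \eqref{static} by $\rho$ removes the singularity:
\[
 |(\mu,\rho)|=\Big|\io\big(-2\fhi|\nabla\fhi|^2+2\fhi-\lambda\psi\rho\big)\Big|\le c_K .
\]
Since $\mu_\Omega\io\rho=(\mu,\rho)-(\mu-\mu_\Omega,\rho)$, Poincar\'e's inequality yields
the required bound for $|\mu_\Omega|$, and therefore for $\|\mu\|_V$.

Next we test by $f(\fhi)^5$. As
$(-\Delta\fhi,f(\fhi)^5)=5\io f(\fhi)^4f'(\fhi)|\nabla\fhi|^2\ge0$, the H\"older and Sobolev
inequalities give
\[
 \|f(\fhi)\|_{L^6}\le\|\mu+\lambda\psi\|_{L^6}\le c_K\big(1+\|\nabla\mu\|\big).
\]
By \eqref{static}, $\|\Delta\fhi\|_{L^6}$ obeys a bound of the same form, and by \eqref{lap}
so does $\|\Delta\fhi\|^2$. Elliptic regularity completes the proof.
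\end{proof}

\section{Approximation}\label{sec:appro}

We begin with the well-known elliptic fact behind observation {\bf (A)}.

\begin{lemma}\label{lem:R}
 For each $\nu\in L^\infty(\Omega)$, the equation $-\Delta\fhi+f(\fhi)=\nu$ has a unique
 solution $\fhi=:R\nu$ in $\calD$. Moreover, $|f(R\nu)|\le\|\nu\|_{L^\infty}$ and
 \begin{equation}\label{mono}
  \|R\nu_1-R\nu_2\|_V^2\le(R\nu_1-R\nu_2,\nu_1-\nu_2).
 \end{equation}
 In particular, $\|R\nu_1-R\nu_2\|_V\le\|\nu_1-\nu_2\|$.
\end{lemma}

\begin{proof}
Choose $a\in[0,1)$ with $f(a)=\|\nu\|_{L^\infty}$. Let $\tilde f$ be the continuous function
which equals $f$ on $[-a,a]$ and has slope $2$ elsewhere. It is Lipschitz and
$\tilde f'\ge2$. Thus $A\fhi+\tilde f(\fhi)=\nu$ is the Euler equation of a convex, coercive
$C^1$ functional on $V$, and has a solution. Testing by $w=(\fhi-a)^+$, we get
\[
 \|\nabla w\|^2+2\|w\|^2=(\nu-f(a),w)\le0 .
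\]
So $\fhi\le a$, and likewise $\fhi\ge-a$. Hence $\tilde f(\fhi)=f(\fhi)$ is bounded by $f(a)$
in modulus, and $\fhi\in\calD$ by elliptic regularity. Finally, test the difference of two
equations by the difference of their solutions. Since $f'\ge2$, this gives \eqref{mono} and
uniqueness.
\end{proof}

Let $0=\alpha_1<\alpha_2\le\dots$ be the eigenvalues of the Neumann Laplacian, and let
$V_n\subset C^\infty(\overline\Omega)$, $n\ge1$, be the span of the first $n$ eigenfunctions.
The orthogonal projection $P_n:H\to V_n$ satisfies
\begin{equation}\label{proj}
 \|P_nv\|_V\le\|v\|_V,\qquad \|v-P_nv\|\le\alpha_{n+1}^{-1/2}\|\nabla v\|
 \qquad\text{for }v\in V,
\end{equation}
and $\bigcup_{n\ge1}V_n$ is dense in $V$. Fix $n>\lambda$. The unknown of our ODE is an
element $z$ of $V_n$, which determines $\fhi$ and $\mu$ as follows.

\begin{lemma}\label{lem:z}
 For each $z\in V_n$ there is a unique pair $(\fhi,\mu)\in\calD\times V_n$ such that
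 \begin{equation}\label{constit}
  \mu=-\Delta\fhi+f(\fhi)-\lambda P_n\fhi,\qquad z=P_n\fhi+\frac\mu n .
 \end{equation}
 The map $z\mapsto(\fhi,\mu)$ is Lipschitz from $V_n$ to $V\times V_n$, and $\max|\fhi|$ is
 bounded away from $1$ for $z$ in bounded sets.
\end{lemma}

\begin{proof}
In terms of $\nu:=\mu+\lambda P_n\fhi\in V_n$, system \eqref{constit} reads
\[
 \fhi=R\nu,\qquad z=\Theta\nu:=\frac\nu n+\Big(1-\frac\lambda n\Big)P_nR\nu .
\]
By Lemma~\ref{lem:R}, the map $\Theta:V_n\to V_n$ is Lipschitz and
$(\Theta\nu_1-\Theta\nu_2,\nu_1-\nu_2)\ge\frac1n\|\nu_1-\nu_2\|^2$. Consequently
$\nu\mapsto\nu-\tau(\Theta\nu-z)$ is a contraction for small $\tau>0$, and $\Theta$ is a
bijection with Lipschitz inverse. All norms on $V_n$ being equivalent, the claims follow from
Lemma~\ref{lem:R}.
\end{proof}

Given $t$ and $z$, define $(\fhi,\mu)$ by \eqref{constit}, then $S$ by \eqref{S}, and then
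$(p,\vu)$ by \eqref{sdarcy}. The approximate problem is
\begin{equation}\label{ode}
 \begin{aligned}
  &(z_t,\eta)+(\nabla\mu,\nabla\eta)=\big((1-\fhi)S-\vu\cdot\nabla\fhi,\eta\big)
   \quad\text{for all }\eta\in V_n,\\
  &z(0)=P_n\fhi_0 .
 \end{aligned}
\end{equation}
This is an equation $z_t=G(t,z)$ in $V_n$. By Lemma~\ref{lem:z}, \eqref{hpgamma} and dominated
convergence, the $H$-valued functions $\fhi$, $\nabla\fhi$, $\nabla\mu$, $\mu\nabla\fhi$ and
$S$ are measurable in $t$, continuous in $z$ for a.e.\ $t$, and bounded on bounded sets. The
same is then true of $\vu$ and, since $V_n\subset L^\infty(\Omega)$, of $G$. Carath\'eodory's
theorem provides a locally Lipschitz solution $z$ on a maximal interval. At almost every time,
\eqref{static}-\eqref{sdarcy} hold with $\psi=P_n\fhi$.

\subsection{A priori estimates}

On compact subintervals of the interval of existence, Lemma~\ref{lem:z} shows that $\fhi$ and
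$\mu$ are Lipschitz in time with values in $V$, and that $|\fhi|\le a$ for some $a<1$. As $F$
is smooth on $[-a,a]$, the ordinary chain rule applies:
\[
 \ddt J(\fhi)=(\nabla\fhi,\nabla\fhi_t)+(f(\fhi),\fhi_t)=(\mu+\lambda P_n\fhi,\fhi_t).
\]
Since $\mu\in V_n$, it follows that
\begin{gather*}
 (z_t,\mu)=(\fhi_t,\mu)+\frac1n(\mu_t,\mu)=\ddt\calE_n,\\
 \text{where}\quad
 \calE_n:=J(\fhi)-\frac\lambda2\|P_n\fhi\|^2+\frac1{2n}\|\mu\|^2 .
\end{gather*}
The choice $\eta=\mu$ in \eqref{ode} therefore gives the counterpart of \eqref{formal}, and
Lemma~\ref{lem:power} turns it into
\begin{equation}\label{energy}
 \ddt\calE_n+\frac12\|\nabla\mu\|^2+\|\vu\|^2\le c\big(1+\|\nabla\fhi\|^2\big).
\end{equation}
At $t=0$ we have $P_n(\fhi_0-\fhi)=\mu/n$. Hence, by the convexity of $J$, Young's inequality
and $n>\lambda$,
\begin{align*}
 J(\fhi_0)&\ge J(\fhi)+(\mu+\lambda P_n\fhi,\fhi_0-\fhi)
   =J(\fhi)+\frac1n(\mu+\lambda P_n\fhi,\mu)\\
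 &\ge J(\fhi)+\frac1{2n}\|\mu\|^2-\frac{\lambda^2}{2n}\|P_n\fhi\|^2\ge\calE_n(0).
\end{align*}
At all times $\|P_n\fhi\|^2\le|\Omega|$, so that
$\calE_n+\frac\lambda2|\Omega|\ge J(\fhi)+\frac1{2n}\|\mu\|^2\ge\frac12\|\nabla\fhi\|^2$.
Gr\"onwall's lemma applied to \eqref{energy} now yields
\begin{equation}\label{est1}
 J(\fhi(t))+\frac1n\|\mu(t)\|^2+\int_0^t\big(\|\nabla\mu\|^2+\|\vu\|^2\big)\le c .
\end{equation}
In particular $z=P_n\fhi+\mu/n$ is bounded, and the solution exists on $[0,T]$.

From \eqref{est1} and Lemma~\ref{lem:mean} we obtain
\begin{equation}\label{est2}
 \begin{aligned}
  &\|\fhi\|_{L^\infty(0,T;V)}+\|\fhi\|_{L^4(0,T;H^2)}+\|\fhi\|_{L^2(0,T;W^{2,6})}\le c,\\
  &\|f(\fhi)\|_{L^2(0,T;L^6)}+\|\mu\|_{L^2(0,T;V)}+\|\vu\|_{L^2(0,T;H)}\le c .
 \end{aligned}
\end{equation}
Darcy's law gives $\|\nabla p\|_{L^{3/2}}\le c\|\vu\|+\|\mu\|_{L^6}\|\nabla\fhi\|$. For
$v\in V$ we have $(z_t,v)=(z_t,P_nv)$, so \eqref{ode}, \eqref{proj} and the embedding
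$V\subset L^4(\Omega)$ give
$\|z_t\|_{V'}\le c(1+\|\nabla\mu\|+\|\vu\|\,\|\fhi\|_{H^2})$. Thus \eqref{est2} implies
\begin{equation}\label{est3}
 \|p\|_{L^2(0,T;W^{1,3/2}_0)}+\|z\|_{L^2(0,T;V)}+\|z_t\|_{L^{4/3}(0,T;V')}\le c .
\end{equation}

\subsection{Passage to the limit}

We now attach the index $n$ to the approximate solutions. Along a subsequence,
$(\fhi_n,\mu_n,p_n,\vu_n)$ converges to some $(\fhi,\mu,p,\vu)$, weakly or weakly star in the
spaces of \eqref{est2}-\eqref{est3}. The linear condition $\dn\fhi_n=0$ is preserved. By
\eqref{proj} and \eqref{est1},
\[
 \sup_{[0,T]}\big(\|\fhi_n-P_n\fhi_n\|+\|P_n\fhi_n-z_n\|\big)
 \le c\big(\alpha_{n+1}^{-1/2}+n^{-1/2}\big)\to0 .
\]
Hence, by \eqref{est3}, $z_n\to\fhi$ weakly in $W^{1,4/3}(0,T;V')$, which gives
$\fhi(0)=\lim P_n\fhi_0=\fhi_0$. By the Aubin-Lions lemma $z_n\to\fhi$ strongly in $L^2(Q)$,
and then the same holds for $P_n\fhi_n$ and $\fhi_n$. Since
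$\|\nabla(\fhi_n-\fhi)\|^2\le\|\fhi_n-\fhi\|\,\|\Delta(\fhi_n-\fhi)\|$, we conclude that, along
a further subsequence,
\begin{equation}\label{strong}
 \fhi_n\to\fhi\quad\text{strongly in }L^2(0,T;V)\text{ and a.e.\ in }Q .
\end{equation}

This identifies all nonlinear terms. By Fatou's lemma and \eqref{est1}, $F(\fhi)\in L^1(Q)$,
so $|\fhi|<1$ a.e. Therefore $f(\fhi_n)\to f(\fhi)$ a.e.\ and, by \eqref{est2}, weakly in
$L^2(0,T;L^6(\Omega))$. With $S$ defined by \eqref{S}, dominated convergence gives $S_n\to S$
and $(1-\fhi_n)S_n\to(1-\fhi)S$ in $L^2(Q)$. Finally,
\[
 \mu_n\nabla\fhi_n\to\mu\nabla\fhi,\qquad \vu_n\cdot\nabla\fhi_n\to\vu\cdot\nabla\fhi
 \qquad\text{weakly in }L^1(Q),
\]
because in each product one factor converges weakly and the other strongly in $L^2(Q)$.

Letting $n\to\infty$ in \eqref{constit} and \eqref{sdarcy}, we obtain \eqref{mu},
\eqref{darcy} and \eqref{wdiv}. In \eqref{ode} we fix $m\ge1$ and $\eta\in V_m$. Every term
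converges weakly in $L^1(0,T)$, whence
\[
 \langle\fhi_t,\eta\rangle+(\nabla\mu,\nabla\eta)
 =\io\big((1-\fhi)S-\vu\cdot\nabla\fhi\big)\eta\quad\text{a.e.\ in }(0,T).
\]
At almost every time $\vu\cdot\nabla\fhi\in L^{3/2}(\Omega)\subset V'$, so this identity
extends by density to all $\eta\in V$. As $A\mu\in L^2(0,T;V')$ and
$(1-\fhi)S-\vu\cdot\nabla\fhi\in L^2(0,T;L^1(\Omega))$, we get
$\fhi_t\in L^2(0,T;V'+L^1(\Omega))$ and \eqref{wphase}. Theorem~\ref{thm} is proved.\qed

\subsection{Further remarks}

The approximate order parameters are separated from $\pm1$ by a distance which may tend to
zero as $n\to\infty$. This distance serves only to justify the computations and enters none of
the constants in \eqref{est1}-\eqref{est3}. The same is true of the Lipschitz constants in
Lemma~\ref{lem:z}.

The term $\mu/n$ in \eqref{constit} has three uses. It makes $\Theta$ invertible, it allows us
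to start from $P_n\fhi_0$ even if this function leaves $(-1,1)$, and it lets the energy bound
exclude blow-up of the ODE. In particular, the initial datum needs no truncation or smoothing.

In the a priori estimates, the blow-up of $F$ at $\pm1$ is used only in \eqref{jensen}. That
inequality has no analogue for the Flory-Huggins logarithmic potential, whose pure states have
finite energy, and we make no claim for that potential. Nor have we considered the second
result of \cite{Sch}, on strong solutions in dimension two.

\end{document}
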